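\documentclass[11pt]{report}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mb}{\mathbf}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ts}{\textstyle}
\newcommand{\isom}{\xrightarrow{\;\sim\;}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\xnr}{X_{\mathrm{nr}}}
\newcommand{\xunr}{X_{\mathrm{unr}}}

\begin{document}

\begin{center}
\huge \textbf{Periodic cyclic homology\\ of reductive $p$-adic groups:\\
a fibrewise proof}\\[1cm]
\normalsize Claude. Autonomous unpublished manuscript \\[2cm]
\end{center}

\begin{minipage}{12cm}
\textbf{Abstract.}\\
A theorem of Solleveld says that the inclusion of the Hecke algebra of a reductive
$p$-adic group in its Schwartz algebra induces an isomorphism on periodic cyclic
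homology. We give a short proof, valid for all reductive groups over all
non-Archimedean local fields.

Both algebras are compared with functions on one finite union of tori per Bernstein
component. Two general criteria, one algebraic and one smooth, allow us to make these
comparisons one cuspidal support at a time. What remains is linear algebra in the
Grothendieck group of finite length representations.
\end{minipage}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The representations of a reductive $p$-adic group $G$ can be studied through more
than one convolution algebra. The Hecke algebra $\mc H (G)$ accounts for all smooth
representations, and the Schwartz algebra $\mc S (G)$ for the tempered ones. For
$G = \mh Q_p^\times$ these are direct sums of copies of $\mc O (\mh C^\times)$ and
of $C^\infty (S^1)$. Periodic cyclic homology does not notice the difference, because
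it returns the cohomology of the underlying space and $\mh C^\times$ retracts onto
$S^1$. Baum, Higson and Plymen \cite{BHP} conjectured that this persists in general.
Solleveld \cite[Theorem 3.3]{Sol2} proved that the inclusion does induce an isomorphism
\begin{equation}\label{eq:main}
HP_* (\mc H (G)) \isom HP_* (\mc S (G), \hot_{\mh C}) \,,
\end{equation}
also for each Bernstein component separately. Here $\hot_{\mh C}$ is the completed
bornological tensor product. This is a step in his proof of the rational Baum--Connes
conjecture for $G$. Our purpose is to give a simpler proof of \eqref{eq:main}.
\\[1mm]

We know of three routes to this result. The original one \cite{Sol2} refines the
Langlands classification in order to filter both algebras. The subquotients are
stratified by isotropy groups, filtered once more by the dimensions of their modules,
and compared with the help of topological $K$-theory. Much of the difficulty comes
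from the poles of intertwining operators. The second proof \cite{Sol4} determines the
Hochschild homology of both algebras, which is a finer result. It builds on the
structure of Bernstein blocks \cite{Sol3}, on twisted graded Hecke algebras and on a
comparison of algebraic and smooth Hochschild homology \cite{KaSo}. Finally, one can
read the commutative diagram in \cite[Theorem 3.4]{Sol2} backwards and start from
Lafforgue's proof of the Baum--Connes conjecture \cite{Laf}.

We do not attempt to describe the structure of $\mc H (G)$. Instead we evaluate both
algebras on finitely many families $I_P^G (\sigma \otimes \chi)$, with $\sigma$ tempered
and $\chi$ an unramified character. For the Hecke algebra $\chi$ runs through a complex
torus, and for the Schwartz algebra through its compact form. The families satisfy linear
relations, which we remove with one idempotent. If this is done correctly, then at every
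point of the Bernstein variety we obtain a basis of the Grothendieck group, and the
members with unitary $\chi$ form a basis of its tempered part. The main observation is
that nothing more has to be checked. The periodic cyclic homology of both algebras is
then the same direct summand of the cohomology of a union of tori.

In particular, we never have to know where the families become reducible, or how.
Intertwining operators enter only through the quoted Plancherel theorem, on the unitary
axis. We use no filtration of $\mc H (G)$, no $K$-theory and no affine or graded Hecke
algebras. The main input that is absent from \cite{Sol2} is classical: the geometric
lemma and a finiteness theorem of Bernstein, Deligne and Kazhdan \cite{BDK}.
\\[1mm]

Chapter 1 contains the two criteria that justify working point by point. The algebraic
one extends the theorem of Baum and Nistor on spectrum preserving morphisms \cite{BaNi},
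and the induction on the support follows their proof. We add a transfer argument, of
the kind used for Azumaya algebras in \cite{TaVdB}. The smooth one is proved by bisection,
in the manner of \cite{BrHi}, with Segal's way of gluing by a partition of unity
\cite{Seg}. In Chapter 2 we construct the families. The decomposition of the Grothendieck
group used there goes back to \cite{BDK,Art,Dat}, and the idea of computing homology with
families of virtual representations is central to \cite{Sol4}. Chapter 3 combines these
results and ends with an example.

\chapter{Two criteria for periodic cyclic homology}

\section{Comparison diagrams}

Our algebras are complex and need not have a unit, and homomorphisms need not preserve
units. Fr\'echet algebras are locally multiplicatively convex, and for them we use the
completed projective tensor product. Let $CC(A)$ be the $\mh Z / 2 \mh Z$-graded complex
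with homology $HP_* (A)$. We need the following standard properties.

\begin{thm}\label{thm:HP}
\begin{description}
\item[a)] Let $0 \to I \to A \to A/I \to 0$ be an extension of algebras, or an extension
of Fr\'echet algebras with a continuous linear section. Then the map
$CC(I) \to \ker (CC(A) \to CC(A/I))$ is a quasi-isomorphism.
\item[b)] $HP_*$ vanishes on nilpotent algebras, and it turns the corner inclusion
$A \to M_n (A)$ into an isomorphism.
\item[c)] Smoothly homotopic homomorphisms of Fr\'echet algebras induce the same map on
$HP_*$.
\item[d)] The map $HP_* \big( \mc O ((\mh C^\times)^d) \big) \to
HP_* \big( C^\infty ((S^1)^d) \big)$ is an isomorphism. Both sides are the exterior
algebra on the forms $dz_k / z_k$.
\end{description}
\end{thm}
\emph{Proof.} See \cite{CuQu,Cun} for a), \cite{Goo,Lod} for b), and \cite{Con,Lod} for
c) and d). $\qquad \Box$
\\[2mm]

By a), $HP_*$ commutes with finite products. For a finite dimensional algebra $A$, let
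$R(A)$ be the complex vector space spanned by the classes of simple modules. A module with
zero action counts as $0$. Parts a) and b) and Wedderburn's theorem give
\begin{equation}\label{eq:finite}
HP_0 (A) \cong R(A)^* \,, \qquad HP_1 (A) = 0 \,.
\end{equation}
The class of an idempotent $e$ corresponds to the functional $V \mapsto \dim eV$. Hence a
homomorphism acts on $HP_0$ by the transpose of the pullback of modules.

A \emph{comparison diagram} $\mc D$ in a category of algebras consists of
\begin{itemize}
\item an algebra $A$ and finitely many morphisms $\phi_i : A \to B_i$,
\item a matrix $\mb p = (\mb p_{ij})$, whose entry $\mb p_{ij}$ is a formal
$\mh C$-linear combination of morphisms $B_j \to B_i$, such that $\mb p^2 = \mb p$
when composition is extended bilinearly.
\end{itemize}
For any functor $F$ to vector spaces or to complexes, $\mb p$ acts as an idempotent on
$\bigoplus_i F(B_i)$. Composing it with the maps $F(\phi_i)$ we obtain a map
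\[
F (\mc D) : F(A) \to \mb p \, {\ts \bigoplus_i} F(B_i) \,.
\]
The \emph{defect} $\delta (\mc D)$ is the homology of the mapping cone of $CC (\mc D)$.
It vanishes precisely when $HP_* (\mc D)$ is bijective.

A functorial construction can be applied to all the algebras in $\mc D$ at once, and this
gives a new diagram. By Theorem \ref{thm:HP}.a, a functorial extension
$0 \to \mc D' \to \mc D \to \mc D'' \to 0$ (linearly split, in the Fr\'echet case) gives
an exact hexagon relating $\delta (\mc D')$, $\delta (\mc D)$ and $\delta (\mc D'')$.

\section{Finite type algebras}

Let $\mb k$ be a finitely generated commutative unital algebra. A $\mb k$-algebra has
finite type if it is a finitely generated $\mb k$-module. Morphisms are $\mb k$-linear.

We call a functor $F$ from finite type $\mb k$-algebras to vector spaces \emph{stable} if
it commutes with finite products, and turns corner inclusions and surjections with
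nilpotent kernel into isomorphisms. Such a functor has the following property.
\begin{itemize}
\item[$(*)$] If $\epsilon \in M_n (\mb k)$ is $GL_n (\mb k)$-conjugate to a matrix
$\mr{diag}(1,\ldots,1,0,\ldots,0)$ of rank $r$, then $A \to M_n (A) : a \mapsto a \epsilon$
induces $r$ times the corner isomorphism.
\end{itemize}
Indeed, for $u \in GL_n (\mb k)$, conjugation by $\mr{diag}(1,u)$ on $M_2 (M_n (A))$ fixes
the first corner, so it induces the identity. Looking at the second corner, we see that
conjugation by $u$ induces the identity on $F(M_n (A))$. We may therefore take $\epsilon$
diagonal. Then the map factors through $A^r$, and $(*)$ follows by additivity.

\begin{lem}\label{lem:h}
Let $f \in \mb k$. There is a stable functor $h$ on finite type $\mb k [1/f]$-algebras
such that $h (A[1/f]) \cong HP_* (fA)$, naturally in the finite type $\mb k$-algebra $A$.
\end{lem}
\emph{Proof.}
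Given a finite type $\mb k [1/f]$-algebra $C$, choose a finitely generated
$\mb k$-submodule $N$ with $N[1/f] = C$. For large $n$ we have
$(f^n N)(f^n N) \subset f^{n+1} N$. Then $f^n N$ is an algebra and $f^{n+1} N$ is an ideal
in it with nilpotent quotient, so $HP_* (f^{n+1} N) \to HP_* (f^n N)$ is bijective. Put
\[
h (C) = \varprojlim\nolimits_n HP_* (f^n N) \,.
\]
A morphism $\alpha : C \to C'$ maps $f^{n+l} N$ into $f^n N'$, for some $l$ and all $n$.
Thus $h$ is a functor, and it does not depend on the choice of $N$. Stability follows from
Theorem \ref{thm:HP}, if we use $N \times N'$ for a product, $M_n (N)$ for a matrix algebra
and $\alpha (N)$ for the target of a surjection.

For $C = A[1/f]$ take for $N$ the image of $A$. The $f$-power torsion of $A$ is killed by
one power of $f$, so $f^n N \cong f^n A$ for large $n$. Finally $fA / f^n A$ is nilpotent.
$\qquad \Box$

\begin{thm}\label{thm:alg}
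Let $\mc D$ be a comparison diagram of finite type $\mb k$-algebras. If
$\delta (\mc D / \mf m \mc D) = 0$ for every maximal ideal $\mf m \subset \mb k$, then
$\delta (\mc D) = 0$.
\end{thm}
\emph{Proof.}
Suppose not. Since $\mb k$ is Noetherian, there is an ideal $\mf a$ that is maximal among
those with $\delta (\mc D / \mf a \mc D) \neq 0$. Replacing $\mb k$ by $\mb k / \mf a$, we
may assume that $\delta (\mc D / \mf b \mc D) = 0$ for all nonzero ideals $\mf b$. By
excision
\begin{equation}\label{eq:contra}
\delta (f \mc D) \cong \delta (\mc D) \neq 0 \qquad
\text{for all } f \in \mb k \setminus \{0\} \,.
\end{equation}
Now $\mb k$ is a domain. For if $fg = 0$ with $f,g \neq 0$, then
$f \mc D \to (f,g) \mc D / g \mc D$ is a surjection whose kernel has square zero. Its target
is the kernel of $\mc D / g \mc D \to \mc D / (f,g) \mc D$, so it has defect zero,
contrary to \eqref{eq:contra}.

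Choose a finite extension $\mh L$ of the fraction field of $\mb k$, of degree $d$, such that
for every algebra $C$ in $\mc D$ the semisimple quotient of $C \otimes_{\mb k} \mh L$ is a
product of matrix algebras over $\mh L$. Fix a basis of this field extension containing $1$.
For sufficiently divisible $f \neq 0$ its $\mb k [1/f]$-span $\mb k'$ is a ring, and these
rings exhaust $\mh L$. Write $C' = C \otimes_{\mb k} \mb k'$. By clearing finitely many
denominators and killing finitely many torsion elements, we can choose $f$ so that the
following statements, which are true over $\mh L$, hold over $\mb k'$.
\begin{itemize}
\item For every $C$ in $\mc D$ there is a surjection
$(\rho_k)_k : C' \to \prod_k M_{n_k} (\mb k')$ with nilpotent kernel.
\item There are idempotents $e_k \in C'$ such that $\rho_k (e_k)$ is the first diagonal
matrix unit and $\rho_l (e_k) = 0$ for $l \neq k$.
\item For each of the finitely many morphisms $\alpha$ occurring in $\mc D$, every matrix
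$\rho_l (\alpha (e_k))$ is conjugate to a diagonal idempotent, say of rank
$r_{lk} (\alpha)$.
\end{itemize}
Let $F$ be any stable functor on finite type $\mb k'$-algebras. The $\rho_k$ identify $F(C')$
with $\bigoplus_k F(\mb k')$, and the inverse is induced by the morphisms
$\mb k' \to C' : z \mapsto z e_k$. By $(*)$, $F(\alpha)$ becomes the integer matrix
$(r_{lk}(\alpha))$. Consequently
\[
F (\mc D') = \mu \otimes \mr{id}_{F (\mb k')}
\]
for a linear map $\mu$ between finite dimensional spaces which \emph{does not depend on} $F$.

We apply this twice. First take $F(C) = HP_* (C / \mf m' C)$, for a maximal ideal
$\mf m' \subset \mb k'$. Then $F (\mb k') = \mh C$ and
$F(\mc D') = HP_* (\mc D / \mf m \mc D)$, where $\mf m = \mf m' \cap \mb k$ is maximal by the
Nullstellensatz. So $\mu$ is bijective by hypothesis. Next take the functor $h$ from Lemma
\ref{lem:h}, restricted to $\mb k'$-algebras. We find that $h(\mc D')$ is bijective.

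The regular representation $\mb k' \to M_d (\mb k [1/f])$ gives natural morphisms
\[
C [1/f] \to C' \to M_d (C [1/f]) \,,
\]
with composite $c \mapsto c \, 1_d$. By $(*)$ this composite induces multiplication by $d$ on
$h (C[1/f])$. Thus the map $HP_* (f \mc D) = h (\mc D [1/f])$ is a retract of the bijection
$h (\mc D')$, and is itself bijective. This contradicts \eqref{eq:contra}. $\qquad \Box$

\section{Algebras of smooth sections}

By a \emph{section algebra over} $\mh R^m$ we mean a Fr\'echet algebra
$A = C^\infty (X ; \mc M)^\Gamma$, where
\begin{itemize}
\item $\Gamma$ is a finite group acting on a finite disjoint union $X$ of closed manifolds,
\item $\mc M$ is a smooth $\Gamma$-equivariant bundle of matrix algebras on $X$,
\item a smooth $\Gamma$-invariant map $\theta : X \to \mh R^m$ with finite fibres is given.
\end{itemize}
If $U \subset \mh R^m$ is open or a point, $A(U)$ denotes the algebra of invariant smooth
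sections over $\theta^{-1}(U)$. For a point $y$ the restriction map
$A \to A(y) : a \mapsto a(y)$ is onto, and $A(y)$ has finite dimension.

A morphism of section algebras is a continuous homomorphism $\phi : A \to B$ that descends to
$A(y) \to B(y)$ for every $y$. Applied fibre by fibre, it defines continuous homomorphisms
$A(U) \to B(U)$ for open $U$. Indeed, if $g \in C_c^\infty (U)$ equals $1$ near a compact set,
then over that set the image of $a \in A(U)$ is $\phi ((g \circ \theta) a)$.

\begin{thm}\label{thm:sm}
Let $\mc D$ be a comparison diagram of section algebras over $\mh R^m$. If
$\delta (\mc D (y)) = 0$ for every $y \in \mh R^m$, then $\delta (\mc D) = 0$.
\end{thm}
\emph{Proof.}
A box is a product of $m$ compact intervals, some of which may be points. For a box $Q$ put
\[
\bar \delta (Q) = \varinjlim\nolimits_{U} \delta (\mc D (U)) \,,
\]
where $U$ runs through the open neighbourhoods of $Q$. For a sufficiently large box
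$\bar \delta (Q) = \delta (\mc D)$. We show that $\bar \delta (Q) = 0$ by induction on
$\dim Q$.

Let $Q = \{y\}$ and let $A = C^\infty (X;\mc M)^\Gamma$ be an algebra in $\mc D$. Choose a
Riemannian metric on $X$ and a connection on $\mc M$ compatible with the product, and make both
$\Gamma$-invariant by averaging. For small $r$ the open $r$-neighbourhood $X_r$ of the finite
set $\theta^{-1}(y)$ is a disjoint union of balls. Contracting these radially, with parallel
transport in $\mc M$, shows that $C^\infty (X_r ;\mc M)^\Gamma \to A(y)$ is a smooth homotopy
equivalence. As $X$ is compact, both the $X_r$ and the $\theta^{-1}(U)$ are neighbourhood bases
of $\theta^{-1}(y)$. Hence $\varinjlim_U HP_* (A(U)) \cong HP_* (A(y))$, and by the five lemma
$\bar \delta (\{y\}) \cong \delta (\mc D (y)) = 0$.

Now let $\dim Q > 0$. Cut $Q$ into halves $Q_1 = Q \cap \{ y_i \leq c \}$ and
$Q_2 = Q \cap \{ y_i \geq c \}$, perpendicularly to a longest side. By the induction hypothesis
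$Q_0 = Q_1 \cap Q_2$ has $\bar \delta (Q_0) = 0$. We claim that the restriction map
\begin{equation}\label{eq:inj}
\bar \delta (Q) \to \bar \delta (Q_1) \oplus \bar \delta (Q_2)
\end{equation}
is injective. Let $U,U_0,U_1,U_2$ be the open $\varepsilon$-neighbourhoods of $Q,Q_0,Q_1,Q_2$ in
the maximum norm. For every algebra $A$ in $\mc D$ let $P_\varepsilon A$ be the algebra of
triples
\[
(a_1 ,a_2 ,\gamma) \in A(U_1) \times A(U_2) \times C^\infty ([0,1] ; A(U_0))
\]
with $\gamma (0) = a_1 |_{U_0}$ and $\gamma (1) = a_2 |_{U_0}$. Constant paths give a
homomorphism $A(U) \to P_\varepsilon A$. To construct a left inverse, take a smooth function
$\psi : \mh R \to [0,1]$ which is $0$ on $(-\infty ,c - \varepsilon /2]$ and $1$ on
$[c + \varepsilon /2 ,\infty)$. Send $(a_1 ,a_2 ,\gamma)$ to the section whose value over
$y \in U$ is
\[
\left\{ \begin{array}{ll}
a_1 (y) & \text{if } y_i < c - \varepsilon /2 \,, \\
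\gamma (\psi (y_i)) (y) & \text{if } |y_i - c| < \varepsilon \,, \\
a_2 (y) & \text{if } y_i > c + \varepsilon /2 \,.
\end{array} \right.
\]
The three formulas agree on the overlaps and define a continuous homomorphism
$P_\varepsilon A \to A(U)$. It is natural in $A$, because morphisms act fibre by fibre.
Therefore $\delta (\mc D (U)) \to \delta (P_\varepsilon \mc D)$ is injective.

Write $CB$ for the algebra of smooth paths $[0,1] \to B$ vanishing at $0$, and $SB$ for those
vanishing at both ends. The extensions
\begin{align*}
& 0 \to SA(U_0) \to CA(U_0) \to A(U_0) \to 0 \,, \\
& 0 \to SA(U_0) \to P_\varepsilon A \to A(U_1) \times A(U_2) \to 0
\end{align*}
are split by linear interpolation, and $CA(U_0)$ is smoothly contractible. Pass to defects and
let $\varepsilon \to 0$. Since $\bar \delta (Q_0) = 0$, the first extension gives
$\varinjlim \delta (S \mc D (U_0)) = 0$. The second then gives
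$\varinjlim \delta (P_\varepsilon \mc D) \cong \bar \delta (Q_1) \oplus \bar \delta (Q_2)$. This
proves the claim.

Suppose that $0 \neq x \in \bar \delta (Q)$. By \eqref{eq:inj} $x$ remains nonzero on one of the
halves. Repeating this, we obtain nested boxes that shrink to a point $y$ and on all of which $x$
is nonzero. But $\bar \delta (\{y\}) = 0$, so $x$ vanishes on a neighbourhood of $y$, and that
neighbourhood contains one of the boxes. Hence $\bar \delta (Q) = 0$. $\qquad \Box$

\chapter{Families of representations of reductive $p$-adic groups}

\section{The Bernstein centre and the Plancherel theorem}

Let $G$ be the group of rational points of a connected reductive group over a non-Archimedean
local field, of any characteristic. For a compact open subgroup $K$, with idempotent $e_K$, we
have the unital algebras $\mc H (G,K) \subset \mc S (G,K)$ of $K$-biinvariant functions that are
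compactly supported, respectively rapidly decreasing. The second is a nuclear Fr\'echet algebra in
which the first is dense. Their inductive limits over $K$ are $\mc H (G)$ and $\mc S (G)$.

For a Levi subgroup $M$, let $\xnr (M)$ be the complex torus of unramified characters and
$\xunr (M)$ its maximal compact subgroup. We write $I_P^G$ for normalized parabolic induction. By
restricting functions to a good maximal compact subgroup, we realize all the
$I_P^G (\sigma \otimes \chi)$ with $\chi \in \xnr (M)$ on one vector space.

Let $\Omega (G)$ be the set of Bernstein components. The cuspidal supports belonging to
$\mf s = [M,\rho]_G \in \Omega (G)$ form an affine variety $Y_{\mf s}$, the quotient of $\xnr (M)$
by a finite group. Only finitely many irreducible representations have a given cuspidal support.

\begin{thm}\label{thm:Ber} \textup{\cite[\S\S 2--3]{BeDe}}
\begin{description}
\item[a)] $\mc H (G)$ is the direct sum of two-sided ideals $\mc H (G)^{\mf s}$ with
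$\mf s \in \Omega (G)$. There is a neighbourhood basis $K_1 \supset K_2 \supset \cdots$ of compact
open subgroups, such that each $\mc H (G) e_{K_j} \mc H (G)$ is the sum of finitely many of these
ideals.
\item[b)] Let $K = K_j$ and suppose that
$\mc H (G,K)^{\mf s} := \mc H (G,K) \cap \mc H (G)^{\mf s}$ is nonzero. Then it is a unital finite
type $\mc O (Y_{\mf s})$-algebra, and $\pi \mapsto \pi^K$ is an equivalence from the block $\mf s$
to its category of modules.
\item[c)] If $\sigma$ is irreducible and $I_P^G (\sigma)$ lies in the block $\mf s$, then
$\mc O (Y_{\mf s})$ acts on it by evaluation at the cuspidal support of $\sigma$.
\end{description}
\end{thm}

The unit of $\mc H (G,K)^{\mf s}$ is central in $\mc S (G,K)$. It cuts out a direct factor
$\mc S (G,K)^{\mf s}$, and the union of these is $\mc S (G)^{\mf s}$.

Let $\sigma$ be an irreducible representation of a Levi subgroup $L$, with cuspidal support
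$(M,\rho)$ in $\mf s$. The cuspidal support of $\sigma \otimes \chi$ is
$(M, \rho \otimes \chi |_M)$, and the restriction map $\xnr (L) \to \xnr (M)$ has finite kernel.
So taking cuspidal supports defines a finite morphism
\begin{equation}\label{eq:theta}
\theta : \xnr (L) \to Y_{\mf s} \,.
\end{equation}

We use the Plancherel theorem of Harish-Chandra in the following form. See
\cite[\S\S III.4, VII, VIII]{Wal}, and \cite[Theorem 10]{Sol1} for the formulation at a fixed
level $K$. The letter $\omega$ stands for an irreducible unitary representation of a Levi factor
$M$ of $P$, square-integrable modulo the centre.

\begin{thm}\label{thm:Pl}
\begin{description}
\item[a)] The irreducible tempered representations of $G$ are the irreducible summands of the
unitary representations $I_P^G (\omega)$.
\item[b)] The operators $I_P^G (\omega \otimes \chi)(f)$ define a continuous homomorphism from
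$\mc S (G,K)$ to $C^\infty (\xunr (M)) \otimes \mr{End}(I_P^G (\omega)^K)$.
\item[c)] Finitely many of these homomorphisms combine to an isomorphism of Fr\'echet algebras
\[
\mc S (G,K)^{\mf s} \isom {\ts \bigoplus_i} \big( C^\infty (\xunr (M_i)) \otimes
\mr{End}(I_{P_i}^G (\omega_i)^K) \big)^{\mc W_i} .
\]
Here $\mc W_i$ is a finite group of smooth automorphisms of the trivial algebra bundle over
$\xunr (M_i)$, preserving cuspidal supports. Every irreducible tempered representation in $\mf s$
with nonzero $K$-invariants occurs in one of these families.
\end{description}
\end{thm}

\section{Grothendieck groups}

Let $R(G)$ be the complexified Grothendieck group of smooth representations of finite length, and
$R^t (G)$ the span of the irreducible tempered ones. Both are graded by cuspidal support, with
finite dimensional pieces $R(G)_y$ and $R^t (G)_y$. Parabolic induction gives maps
$i_M^G : R(M) \to R(G)$ that preserve temperedness. We put
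\[
R_I (G) = {\ts \sum_{M \neq G}} \, i_M^G R(M) \,, \qquad
R^t_I (G) = {\ts \sum_{M \neq G}} \, i_M^G R^t (M) \,,
\]
where $M$ runs through the proper Levi subgroups. Fix a minimal parabolic subgroup and a Levi
factor of it, so that we can speak of standard parabolic and Levi subgroups.

\begin{thm}\label{thm:R}
\begin{description}
\item[a)] The maps $i_M^G$ are transitive, independent of the parabolic subgroup and invariant
under conjugation. For standard Levi subgroups $L,M$ and the normalized Jacquet restriction $r$,
\[
r_L^G \circ i_M^G = {\ts \sum_w} \; i^L_{L \cap w M w^{-1}} \circ w \circ r^M_{w^{-1} L w \cap M} \,,
\]
where $w$ runs through the shortest representatives of the double cosets of the Weyl groups of $L$
and $M$ in that of $G$.
\item[b)] The standard modules $I_P^G (\tau \otimes \nu)$ form a basis of $R(G)$. Here $P$ is a
standard parabolic subgroup with Levi factor $M$, $\tau$ is an irreducible tempered representation
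of $M$, and $\nu : M \to \mh R_{>0}$ is an unramified character, strictly dominant for $P$.
\item[c)] In each Bernstein component, the irreducible representations outside $R_I (G)$ form
finitely many $\xnr (G)$-orbits.
\end{description}
\end{thm}
\emph{Proof.}
Parts a) and c) are Lemma 5.4 and Proposition 3.1 of \cite{BDK}. Part b) is the Langlands
classification \cite[\S XI.2]{BoWa}, \cite{Kon}. The Langlands quotient occurs once in a standard
module and the other constituents have smaller $\nu$, so the transition matrix is unitriangular on
each $R(G)_y$. $\qquad \Box$
\\[2mm]

All this applies to any Levi subgroup $L$. Give $R^t (L)$ the inner product for which the
irreducible representations are orthonormal, and define
\[
E^t (L) = R_I^t (L)^\perp \subset R^t (L) \,, \qquad
E(L) = {\ts \bigoplus_\nu} \, E^t (L) \otimes \nu \subset R(L) \,,
\]
where $\nu$ runs through the unramified characters $L \to \mh R_{>0}$. These spaces are graded by
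cuspidal support and compatible with conjugation. They are stable under twisting by $\xunr (L)$ and
$\xnr (L)$, respectively. Let $\mc L$ be a set of standard representatives for the conjugacy classes
of Levi subgroups of $G$, and write $W(L) = N_G (L) / L$.

\begin{lem}\label{lem:E}
\begin{description}
\item[a)] $R(L) = E(L) \oplus R_I (L)$ and $R^t (L) \cap R_I (L) = R_I^t (L)$.
\item[b)] Parabolic induction gives isomorphisms
\[
{\ts \bigoplus_{L \in \mc L}} \, E(L)^{W(L)} \isom R(G) \,, \qquad
{\ts \bigoplus_{L \in \mc L}} \, E^t (L)^{W(L)} \isom R^t (G) \,.
\]
\end{description}
\end{lem}
\emph{Proof.}
a) Let $R' \subset R(L)$ be spanned by the standard modules induced from proper parabolic subgroups.
By Theorem \ref{thm:R}.b we have $R(L) = R' \oplus \bigoplus_\nu R^t (L) \otimes \nu$, so it is
enough to show that
\[
R_I (L) = R' \oplus {\ts \bigoplus_\nu} \, R_I^t (L) \otimes \nu \,.
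\]
The inclusion $\supset$ is clear. By Theorem \ref{thm:R}.b for the Levi subgroups of $L$, the left
hand side is spanned by elements $i_M^L (\tau \otimes \nu)$ with $M \neq L$, $\tau$ tempered and
$\nu$ positive. Let $M' \supset M$ be the Levi subgroup of $L$ whose roots are those orthogonal to
$\nu$. Then $\nu$ extends to $M'$, it is strictly dominant for a parabolic subgroup with Levi factor
$M'$, and
\[
i_M^L (\tau \otimes \nu) = i_{M'}^L \big( i_M^{M'} (\tau) \otimes \nu \big) \,.
\]
This lies in $R_I^t (L) \otimes \nu$ if $M' = L$, and in $R'$ otherwise.\\
b) By a) and induction on the rank, the spaces $i_L^G E(L)$ span $R(G)$. Averaging over $W(L)$ does
not change the image under $i_L^G$, so the first map is surjective. The same argument works for the
second map, because $R^t (L) = E^t (L) \oplus R_I^t (L)$.

Suppose that $\sum_{M \in \mc L} i_M^G (x_M) = 0$ with $x_M \in E(M)^{W(M)}$ not all zero. Choose $L$
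of maximal dimension such that $x_L \neq 0$. Apply $r_L^G$ and reduce modulo $R_I (L)$. In Theorem
\ref{thm:R}.a only the terms with $L \subset w M w^{-1}$ survive. If $x_M \neq 0$, this forces $M = L$
and $w \in W(L)$. We obtain $|W(L)| \, x_L \in R_I (L)$, which contradicts a). So the first map is
injective, and then so is its restriction, the second map. $\qquad \Box$

\section{The families for one Bernstein component}
\label{sec:fam}

We now express Lemma \ref{lem:E} in terms of finitely many tori. Fix $\mf s \in \Omega (G)$ and write
$Y = Y_{\mf s}$.

For $L \in \mc L$, evaluate the cocharacters of the split centre of $L$ at a fixed uniformizer. This
gives a central lattice $\Lambda_L \subset L$, normalized by $N_G (L)$. It embeds with finite index in
the lattice whose character group is $\xnr (L)$. Hence every unitary character of $\Lambda_L$ extends
to an element of $\xunr (L)$, and the group $\xnr (L / \Lambda_L)$ of unramified characters trivial on
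$\Lambda_L$ is finite.

Let $\Sigma_L$ be the set of irreducible tempered representations $\sigma \notin R_I (L)$ which are
trivial on $\Lambda_L$ and for which $i_L^G (\sigma)$ lies in $\mf s$. Only finitely many Bernstein
components of $L$ are involved, so $\Sigma_L$ is finite by Theorem \ref{thm:R}.c. Put
\[
T = {\ts \bigsqcup_{L \in \mc L}} \, \Sigma_L \times \xnr (L) \,, \qquad
T^t = {\ts \bigsqcup_{L \in \mc L}} \, \Sigma_L \times \xunr (L) \,.
\]
To $(\sigma ,\chi) \in T$ we attach $I (\sigma ,\chi) = I_{P_L}^G (\sigma \otimes \chi)$, where $P_L$ is
the standard parabolic subgroup with Levi factor $L$. Let $T_y$ and $T^t_y$ be the fibres over $y$ of
the finite morphism $\theta : T \to Y$ from \eqref{eq:theta} and of its restriction to $T^t$.

The finite group $\Gamma_L = \xnr (L / \Lambda_L) \rtimes W(L)$ acts on $\Sigma_L$ and on $\xnr (L)$, by
\[
\kappa \cdot (\sigma ,\chi) = (\sigma \otimes \kappa ,\kappa^{-1} \chi) \,, \qquad
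w \cdot (\sigma ,\chi) = (w \sigma ,w \chi) \,.
\]
It preserves $\theta$ and $T^t$. Write $\mh C [S]$ for the vector space with basis $S$, and let $q_L$ be
the orthogonal projection of $\mh C [\Sigma_L]$ onto $E^t (L) \cap \mh C [\Sigma_L]$. It commutes with
$\Gamma_L$, and its matrix only links representations with the same cuspidal support. Therefore
\begin{equation}\label{eq:q}
\mb q = \bigoplus_{L \in \mc L} \; \frac{1}{|\Gamma_L|} \sum_{\gamma \in \Gamma_L}
\gamma \circ (q_L \otimes \mr{id})
\end{equation}
is an idempotent operator on $\mh C [T]$, which preserves every $\mh C [T_y]$ and every $\mh C [T^t_y]$.

\begin{prop}\label{prop:basis}
For every $y \in Y$, the map $(\sigma ,\chi) \mapsto I(\sigma ,\chi)$ induces isomorphisms
\[
\mb q \, \mh C [T_y] \isom R(G)_y \,, \qquad \mb q \, \mh C [T^t_y] \isom R^t (G)_y \,.
\]
\end{prop}
\emph{Proof.}
By Lemma \ref{lem:E}.a an irreducible tempered representation in $R_I (L)$ is orthogonal to $E^t (L)$.
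Representations with the same cuspidal support have the same central character. So every homogeneous
element of $E^t (L)$ lying over $Y$ is a unitary unramified twist of an element of
$q_L \mh C [\Sigma_L]$. It follows that $(\sigma ,\chi) \mapsto \sigma \otimes \chi$ maps
$q_L \mh C [\Sigma_L] \otimes \mh C [\xnr (L)]$ onto the part of $E(L)$ lying over $Y$.

Two pairs give the same representation $\sigma \otimes \chi$ if and only if they lie in one
$\xnr (L / \Lambda_L)$-orbit. Hence this surjection becomes bijective on the
$\xnr (L / \Lambda_L)$-invariants. The same holds with $\xunr (L)$ and $E^t (L)$. Now take
$W(L)$-invariants, apply Lemma \ref{lem:E}.b and pass to the part over $y$. $\qquad \Box$

\chapter{The Hecke algebra and the Schwartz algebra}

\section{Periodic cyclic homology}

We first treat one Bernstein component at a fixed level.

\begin{prop}\label{prop:level}
Let $\mf s \in \Omega (G)$ and let $K = K_j$ be as in Theorem \textup{\ref{thm:Ber}.a}. The inclusion
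of $H = \mc H (G,K)^{\mf s}$ in $S = \mc S (G,K)^{\mf s}$ induces an isomorphism
$HP_* (H) \isom HP_* (S)$.
\end{prop}
\emph{Proof.}
We may assume that $H \neq 0$. We keep the notation of Section \ref{sec:fam}. Choose $n$ so large that
all the algebras $\mr{End}(I(\sigma ,1)^K)$ with $\sigma \in \bigsqcup_L \Sigma_L$ can be embedded as
corners in $M_n (\mh C)$. For $\sigma \in \Sigma_L$ put
\[
B_\sigma = \mc O (\xnr (L)) \otimes M_n (\mh C) \,, \qquad
B^t_\sigma = C^\infty (\xunr (L)) \otimes M_n (\mh C) \,.
\]
The operators $I(\sigma ,\chi)(f)$ define a homomorphism $\phi_\sigma : H \to B_\sigma$. Through
$\theta$, $B_\sigma$ is a finite type $\mc O (Y)$-algebra, and $\phi_\sigma$ is $\mc O (Y)$-linear by
Theorem \ref{thm:Ber}.c. Since $\sigma$ is a summand of some $I_{P \cap L}^L (\omega)$, the family
$I(\sigma ,\chi)$ is cut out of $I_P^G (\omega \otimes \chi |_M)$ by a projection that does not depend
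on $\chi$. By Theorem \ref{thm:Pl}.b the same operators define a continuous homomorphism
$\phi^t_\sigma : S \to B^t_\sigma$.

The operator $\mb q$ is a linear combination of maps $(\sigma ,\chi) \mapsto \gamma (\sigma' ,\chi)$
between components of $T$, with $\sigma$ and $\sigma'$ of the same cuspidal support. These are
isomorphisms of varieties over $Y$, and they preserve $T^t$. Replace each of them in \eqref{eq:q} by the
pullback of functions along it. We obtain a matrix $\mb p$ of formal linear combinations of isomorphisms
between the $B_\sigma$, and likewise between the $B^t_\sigma$. The identities $q_L^2 = q_L$ and
$\gamma q_L = q_L \gamma$ and the group law of $\Gamma_L$ hold formally, so $\mb p^2 = \mb p$. Thus we
have comparison diagrams $\mc D = (\phi_\sigma ,\mb p)$ and $\mc D^t = (\phi^t_\sigma ,\mb p)$, and a
commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
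HP_* (H) & \xrightarrow{\; HP_* (\mc D) \;} & \mb p \bigoplus_\sigma HP_* (B_\sigma) \\[1mm]
\downarrow & & \downarrow \\
HP_* (S) & \xrightarrow{\; HP_* (\mc D^t) \;} & \mb p \bigoplus_\sigma HP_* (B^t_\sigma) \,.
\end{array}
\end{equation}
The right vertical arrow is bijective by Theorem \ref{thm:HP}.b and d. It remains to show that the
horizontal arrows are bijective.

Let $\mf m \subset \mc O (Y)$ be the maximal ideal of a point $y$. Then
\[
R (H / \mf m H) = R(G)_y \,, \qquad
{\ts \bigoplus_\sigma} R (B_\sigma / \mf m B_\sigma) = \mh C [T_y] \,.
\]
Pullback along $\phi_\sigma$ sends $(\sigma ,\chi)$ to $I(\sigma ,\chi)$, and pullback along $\mb p$ is
$\mb q$. By \eqref{eq:finite}, $HP_* (\mc D / \mf m \mc D)$ is the transpose of the first isomorphism in
Proposition \ref{prop:basis}. Theorem \ref{thm:alg} shows that $HP_* (\mc D)$ is bijective.

For the lower arrow, embed $Y$ in an affine space $\mh C^N = \mh R^{2N}$. The cuspidal support maps make
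the $B^t_\sigma$ and, by Theorem \ref{thm:Pl}.c, also $S$ into section algebras over $\mh R^{2N}$. Their
fibres over points outside $Y$ are zero. For $y \in Y$, the fibre $S(y)$ is the image of $S$ in the
endomorphisms of the finite sum of the modules $I_{P_i}^G (\omega_i \otimes \chi)^K$ lying over $y$. By
density it is also the image of $H$. So $S(y)$ is semisimple, and its simple modules are the $\pi^K$ with
$\pi$ irreducible, tempered and of cuspidal support $y$. That is,
\[
R (S(y)) = R^t (G)_y \,, \qquad {\ts \bigoplus_\sigma} R (B^t_\sigma (y)) = \mh C [T^t_y] \,.
\]
For $(\sigma ,\chi) \in T^t_y$ the representation $I(\sigma ,\chi)$ is a direct sum of such $\pi$. Hence
$\phi^t_\sigma$ descends to the fibres, and $\mc D^t$ is a diagram of section algebras. Now
$HP_* (\mc D^t (y))$ is the transpose of the second isomorphism in Proposition \ref{prop:basis}. Theorem
\ref{thm:sm} shows that $HP_* (\mc D^t)$ is bijective. $\qquad \Box$
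\\[2mm]

To pass to the limit over $K$ we need a bound on Hochschild homology. From here on the argument is the
usual one, as in \cite{BrPl,Sol2}. The algebra $\mc S (G)$ is treated as a bornological algebra. The
tensor product $\hot_{\mh C}$ commutes with inductive limits, and on nuclear Fr\'echet spaces it is the
completed projective tensor product \cite[\S 2]{Mey}. Consequently $HH_n$ and $HC_n$ of $\mc S (G)$ are
the inductive limits of those of the $\mc S (G,K_j)$, just as for the Hecke algebra. The same goes for
any sum of Bernstein ideals.

\begin{lem}\label{lem:HH}
Let $r$ be the dimension of a maximal split torus of $G$. Then
$HH_n (\mc H (G,K_j))$ and $HH_n (\mc S (G,K_j))$ vanish for all $n > r$ and all $j$.
\end{lem}
\emph{Proof.}
The chain complex of the extended Bruhat--Tits building is a projective resolution of the trivial
representation, of length $r$. Tensoring it with $\mc H (G)$ gives a projective bimodule resolution
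$P_\bullet$ of $\mc H (G)$. Meyer \cite[Theorem 22]{Mey} proved that for such a resolution
\[
\mc S (G) \, \hot_{\mc H (G)} \, P_\bullet \, \hot_{\mc H (G)} \, \mc S (G)
\]
is a projective resolution of $\mc S (G)$ by essential bornological bimodules. Hence the Hochschild
homology of both $\mc H (G)$ and $\mc S (G)$ vanishes in degrees $> r$.

By Theorem \ref{thm:Ber}.a, $\mc H (G,K_j)$ is the corner of a full idempotent in a direct factor of
$\mc H (G,K_{j+1})$. The same idempotents work for the Schwartz algebras. By Morita invariance the
transition maps on $HH_n$ are injective, so each term embeds in the limit. $\qquad \Box$

\begin{thm}\label{thm:main}
For every reductive $p$-adic group $G$ and every $\mf s \in \Omega (G)$, the inclusions induce
isomorphisms
\begin{align*}
HP_* (\mc H (G)^{\mf s}) & \isom HP_* (\mc S (G)^{\mf s} ,\hot_{\mh C}) \,, \\
HP_* (\mc H (G)) & \isom HP_* (\mc S (G) ,\hot_{\mh C}) \,.
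\end{align*}
\end{thm}
\emph{Proof.}
Let $A = \varinjlim A_j$ be one of these four algebras, with $A_j = e_{K_j} A e_{K_j}$. Each $A_j$ is a
direct factor of an algebra in Lemma \ref{lem:HH}. So the Hochschild homology of $A_j$, and hence of $A$,
vanishes in degrees $> r$. By Connes' exact sequence the periodicity map $HC_{n+2} \to HC_n$ is then
bijective for $n \geq r$, and therefore so is the natural map $HP_n \to HC_n$. As $HC_n$ commutes with the
limit, we get $HP_* (A) \cong \varinjlim HP_* (A_j)$.

Each $A_j$ is a finite product of algebras $\mc H (G,K_j)^{\mf s}$ or $\mc S (G,K_j)^{\mf s}$. Thus both
maps are inductive limits of finite sums of the isomorphisms from Proposition \ref{prop:level}.
$\qquad \Box$
\\[2mm]

The square \eqref{eq:square} also gives the common value at each level $K_j$ with
$\mc H (G,K_j)^{\mf s} \neq 0$, compatibly in $j$. With cohomology graded by parity,
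\begin{equation}\label{eq:value}
HP_* (\mc H (G)^{\mf s}) \cong {\ts \bigoplus_{L \in \mc L}} \, \mr{Hom}_{\Gamma_L}
\big( q_L \mh C [\Sigma_L] , H^* (\xunr (L) ; \mh C) \big) \,.
\end{equation}
A description of the same kind, indexed by the elements of a finite group, was obtained in \cite{Sol4}.

\section{Example: $SL_2 (\mh Q_p)$}

Let $G = SL_2 (\mh Q_p)$, let $A$ be the diagonal torus and let $\mf s$ be the component of the unramified
principal series $I(z)$, where $z \in \mh C^\times$ is the value of the character at $\mr{diag}(p,p^{-1})$.
The representation $I(z)$ is irreducible with three exceptions. The constituents of $I(p^{\pm 1})$ are the
trivial representation and the Steinberg representation $\mr{St}$, while $I(-1)$ is the sum of two
inequivalent tempered representations $\pi_+$ and $\pi_-$.

Here $\mc L = \{ A,G \}$. The set $\Sigma_A$ consists of the trivial character, and $\Gamma_A$ acts on
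$\xnr (A) = \mh C^\times$ by $z \mapsto z^{-1}$. Furthermore
\[
\Sigma_G = \{ \mr{St} ,\pi_+ ,\pi_- \} \,, \qquad
q_G \mh C [\Sigma_G] = \mh C \, \mr{St} \oplus \mh C (\pi_+ - \pi_-) \,.
\]
Proposition \ref{prop:basis} amounts to the following table of bases, with $z$ taken up to inversion.
\[
\begin{array}{l|l|l}
z & R(G)_y & R^t (G)_y \\
\hline
p & I(p) ,\ \mr{St} & \mr{St} \\
-1 & I(-1) ,\ \pi_+ - \pi_- & I(-1) ,\ \pi_+ - \pi_- \\
\text{other } z ,\ |z| = 1 & I(z) & I(z) \\
\text{other } z ,\ |z| \neq 1 & I(z) & \text{empty}
\end{array}
\]
This table is all that the two criteria require. In particular, it does not matter that $I(p)$ is a
nonsplit extension. Formula \eqref{eq:value} gives $\mh C^2$ for $L = G$, and the invariant part
$H^0 (S^1 ;\mh C)$ of $H^* (S^1 ;\mh C)$ for $L = A$. So both $\mc H (G)^{\mf s}$ and $\mc S (G)^{\mf s}$
have $HP_0 \cong \mh C^3$ and $HP_1 = 0$.

\end{document}
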